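\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Sharp Bounds for Drill-Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A length space is \emph{$(\alpha,\beta)$-drill-flat} if every large set of points has a large subset that becomes $\alpha$-scattered once boundedly many balls of radius $\beta$ are removed. Filtser, Le, M\"ahlmann, Pilipczuk, and Pilipczuk proved that excluding $K_h$ as a shallow $\delta$-fat minor implies drill-flatness for $\beta\geq 25\sqrt{\alpha\delta}$, with $\Oh(h\alpha/\beta)$ balls and a polynomial overhead of degree $2^{\Oh(h\alpha/\beta)}$. They asked whether $\beta=\Oh(\delta)$ suffices.

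We show that it does, and we find the exact threshold: for $h\geq 5$ and $\alpha>\beta$, these spaces are drill-flat if and only if $\beta>2\delta$. For $\beta>3\delta$ we need only $h-2$ balls, which is optimal. For $\beta\geq 4\delta$ the degree of our overhead is $\Oh_h((\alpha/\beta)^{h-2})$, which is optimal even for graphs of treewidth $h-2$.

As a corollary, $(\eps,r)$-scatters have bounded order as soon as $r\geq 16\delta/\eps$, as conjectured by the same authors. The additive error of their approximation scheme for \textsc{$k$-Center} drops from $\Oh(\delta/\eps^2)$ to $\Oh(\delta)$. Finally, for graphs excluding a shallow induced minor we reduce the drill radius from $37$ to $2$, and we show that radius $1$ is impossible.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent\textbf{Clustering in structured metric spaces.}
An \emph{$(\eps,r)$-scatter} of order $\ell$ in a metric space consists of points $a_1,\dots,a_\ell$ and $b_1,\dots,b_\ell$ with
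\[
\dist(a_i,b_j)\leq r\quad\text{for } i<j,\qquad\text{and}\qquad \dist(a_i,b_i)>(1+\eps)r\quad\text{for all } i.
\]
Abbasi et al.~\cite{Abbasi} showed that a bound on the order of scatters yields parameterized approximation schemes for a wide family of clustering problems. Bourneuf and Ma.~Pilipczuk~\cite{BP} proved such a bound for edge-weighted minor-free graphs, by way of a metric version of flatness. Filtser, Le, M\"ahlmann, Pilipczuk, and Pilipczuk~\cite{FF} then established this version of flatness for spaces that exclude a fat minor. The subject of this paper is how its parameters depend on the excluded minor.

\medskip
\noindent\textbf{Fat minors.}
Call the vertices and edges of a graph $H$ its \emph{objects}. Two objects are \emph{incident} if one is an edge and the other is its endpoint. Distinct objects that are not incident are \emph{unrelated}. A \emph{$\delta$-fat model} of $H$ in a length space $G$ assigns to each object $o$ an arc-connected \emph{branch set} $\phi(o)\subseteq G$, so that incident objects get intersecting sets and unrelated objects get sets at distance at least $\delta$. The model is \emph{$t$-shallow} if every branch set has radius at most $t$ in its own path metric. If such a model exists, then $H$ is a ($t$-shallow) \emph{$\delta$-fat minor} of $G$.

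Fat minors are a basic notion of coarse graph theory~\cite{GP}. Spaces excluding one need not be quasi-isometric to minor-free graphs~\cite{DHIM,AD}, so their properties have to be proved directly. See \cite{BLPP,HIMW} for recent work on their separators and asymptotic dimension.

\medskip
\noindent\textbf{Flatness.}
In unweighted graphs, flatness (or uniform quasi-wideness) says that a huge vertex set contains many vertices that are pairwise far apart after a few vertices are deleted. It characterizes nowhere dense classes~\cite{NO}. In the metric version one deletes small balls, which we call \emph{holes}. For $Z\subseteq G$, a set $B$ is \emph{$(\alpha,Z)$-scattered} if $\dist_{G-Z}(a,b)>\alpha$ for all distinct $a,b\in B-Z$.

\begin{definition}[\cite{FF}]
A length space $G$ is \emph{$(\alpha,\beta)$-drill-flat} with \emph{overhead} $N\colon\N\to\N$ and \emph{budget} $s$ if, for every $m$, every $A\subseteq G$ with $|A|\geq N(m)$ has an $m$-element subset that is $(\alpha,\Ball(X,\beta))$-scattered for some $X\subseteq G$ with $|X|\leq s$.
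\end{definition}

A class of spaces is $(\alpha,\beta)$-drill-flat if one overhead and one budget work for all its members. When $\alpha\leq\beta$, a greedy argument gives budget $1$ and overhead $m^2$ in every space, so only $\alpha>\beta$ is of interest.

\medskip
\noindent\textbf{Fatness versus flatness.}
The main theorem of~\cite{FF} states that a length space excluding $K_h$ as a $2\alpha$-shallow $\delta$-fat minor is $(\alpha,\beta)$-drill-flat with
\begin{equation}\label{eq:old}
s\leq\Oh(h\alpha/\beta)\quad\text{and}\quad N(m)\leq m^{2^{\Oh(h\alpha/\beta)}},\qquad\text{provided that}\quad\beta\geq 25\sqrt{\alpha\delta}.
\end{equation}
Its authors ask whether the drill radius $\beta$ can be made independent of $\alpha$, and in particular linear in $\delta$. Our first theorem answers this question and also improves both other parameters.

\begin{theorem}[Drill-flatness with optimal budget]\label{thm:main}
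Let $h\geq3$ and $\alpha\geq\beta>3\delta>0$, and put $q=\lfloor 3\alpha/(\beta-3\delta)\rfloor+1$. Every length space that excludes $K_h$ as an $(\alpha+\beta)$-shallow $\delta$-fat minor is $(\alpha,\beta)$-drill-flat with
\[
s=h-2\qquad\text{and}\qquad N(m)=\left(3h^4q^2m\right)^{1+\binom{q+h-2}{h-2}}.
\]
\end{theorem}

If $\beta\geq4\delta$, then $q\leq13\alpha/\beta$. The degree of $N$ is then $\Oh_h((\alpha/\beta)^{h-2})$, and it is also at most $2^{\Oh(h+\alpha/\beta)}$. For $\alpha>\beta$, the hypothesis in \eqref{eq:old} forces $\beta>625\delta$, so Theorem~\ref{thm:main} contains the earlier result. The bounds improve on~\cite{BP} even for $K_h$-minor-free graphs: there, both the budget and the degree are of order $(\alpha/\beta)^h$ for fixed $h$. A version for bicliques, in which $K_{p,n}$ gives budget $p-1$, is Theorem~\ref{thm:biclique}.

A metric graph of treewidth at most $k$ contains neither $K_{k+2}$ nor $K_{k+1,k+1}$ as a $\delta$-fat minor, for any $\delta>0$. The next statement, with $k=h-2$, therefore shows that the budget in Theorem~\ref{thm:main} is optimal. It also shows that for $\beta\geq4\delta$ the degree is optimal up to a constant factor in $\alpha/\beta$.

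\begin{theorem}\label{thm:lower}
Let $k\geq1$ and $\alpha>2\beta>0$, and put $q'=\lceil\alpha/(2\beta)\rceil-1$. Suppose that the finite metric graphs of treewidth at most $k$ are $(\alpha,\beta)$-drill-flat with overhead $N$ and budget $s$. Then $s\geq k$, and
\[
N\bigl(2s(b+1)+2\bigr)>b^{\binom{q'+k}{k}-1}\qquad\text{for every integer } b\geq2.
\]
\end{theorem}

The constant $3$ in Theorem~\ref{thm:main} can be lowered if more holes are allowed. We determine exactly how far.

\begin{theorem}[The threshold for the drill radius]\label{thm:threshold}
Let $\alpha>\beta>0$ and $\delta>0$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\beta>2\delta$ and $h\geq3$, and put $q=\lfloor2\alpha/(\beta-2\delta)\rfloor+1$. Every length space that excludes $K_h$ as an $(\alpha+\beta)$-shallow $\delta$-fat minor is $(\alpha,\beta)$-drill-flat with $s\leq\Oh(h^2q)$ and $N(m)\leq(2m)^{q^{\Oh(h^2)}}$.
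\item Suppose that $\beta\leq2\delta$. Then the class of finite metric graphs that exclude $K_5$ as a $\delta$-fat minor is not $(\alpha,\beta)$-drill-flat.
\end{enumerate}
\end{theorem}

The proof in~\cite{FF} follows~\cite{NO,PST} and raises the scatteredness in small increments. Each increment enlarges the old holes, which is why $\beta$ depends on $\alpha$ there. We never enlarge a hole, but we may discard one. We maintain at most $h-2$ hubs, each reached from all remaining points of $A$ by walks of controlled length. If drilling at the hubs does not scatter $A$, we find one more hub. With $h-1$ hubs, either the walks form a fat clique, or many of them pass near a common point before they reach their hub. That point becomes a new, closer hub, and all more distant hubs are discarded. The sorted list of lengths decreases lexicographically, so the number of rounds is at most a binomial coefficient.

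Several ingredients have precedents in unweighted graphs. The budget $h-2$ for $K_h$-minor-free graphs goes back to Atserias, Dawar, and Kolaitis~\cite{ADK}. Binomial bounds of the same shape hold for weak coloring numbers~\cite{GKRSS,HOQRS}. Nadara et al.~\cite{Nadara} derived polynomial overheads from those numbers by a greedy procedure that loses a factor of about $m$ per round, as ours does. They also showed that a construction of Grohe et al.~\cite{GKRSS} gives lower bounds for flatness. Theorem~\ref{thm:lower} is a metric adaptation of that lower bound.

\medskip
\noindent\textbf{Algorithmic consequences.}
It is proved in~\cite{FF} that $(\eps,r)$-scatters have order at most $2^{2^{\Oh(h/\eps)}}$ once $r$ exceeds a bound of order $\delta/\eps^2$. The authors conjecture that $\delta/\eps$ is the right order, and ask for a better dependence of the order of scatters on $\eps$. We obtain both.

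\begin{theorem}\label{thm:scatter}
Let $h\geq3$, $\eps\in(0,1)$, and $r\geq16\delta/\eps$. In a length space that excludes $K_h$ as a $4r$-shallow $\delta$-fat minor, every $(\eps,r)$-scatter has order at most $\ell(h,\eps)$, where
\[
\log\ell(h,\eps)\leq\Oh\bigl(h\log(2/\eps)\bigr)\cdot\binom{\lfloor145/\eps\rfloor+h-2}{h-2}.
\]
In contrast, if $\delta/5\leq r<2\delta/(5\eps)$, then metric graphs with no $\delta$-fat $K_3$ minor contain $(\eps,r)$-scatters of arbitrarily large order.
\end{theorem}

For fixed $h$ the bound is $2^{\Oh_h(\eps^{-(h-2)}\log(2/\eps))}$. Previously, a bound exponential in a power of $1/\eps$ was available for minor-free graphs~\cite{BP}.

In \textsc{Norm $k$-Clustering} we are given the distances between facilities $F$ and clients $C$ in a metric space $G$, an integer $k$, and a monotone norm on $\R^C$ computable in polynomial time. The task is to choose $S\subseteq F$ with $|S|\leq k$ that minimizes $\|(\dist(c,S))_{c\in C}\|$. The norms $\ell_\infty$ and $\ell_1$ give \textsc{$k$-Center} and \textsc{$k$-Median}. The scheme of~\cite{FF} has additive error $\Oh(\delta/\eps^2)\|\one\|$, where $\one$ is the all-one vector.

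\begin{theorem}\label{thm:apx}
Given $\eps\in(0,1)$, $\delta>0$, and an instance of \textsc{Norm $k$-Clustering} in a length space with no $\delta$-fat $K_h$ minor, a randomized algorithm finds with high probability a solution of cost at most
\[
(1+\eps)\OPT+\Oh(\delta/\eps)\|\one\|
\]
in time $\Oh_{h,k,\eps}((|F|+|C|)^{\Oh(1)})$. For \textsc{$k$-Center} and \textsc{$k$-Median} the additive error is $\Oh(\delta)\|\one\|$. The constants in the error terms are universal.
\end{theorem}

\medskip
\noindent\textbf{Drill-flatness in hereditary graph classes.}
For unweighted graphs, the sets $A$ and $X$ consist of vertices. Let $K_h^{(1)}$ be the $1$-subdivision of $K_h$. By~\cite{FF}, graphs that exclude $K_h^{(1)}$ as a $3d$-shallow induced minor are $(2d,37)$-drill-flat with budget $hd$ and overhead $m^{2^{\Oh(hd)}}$. It is asked there whether drill radius $1$ is enough. The answer is negative, and the right value is $2$.

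\begin{theorem}[Drill-flatness in induced-minor-free graphs]\label{thm:induced}
Let $h\geq3$ and $\alpha\geq1$ be integers.
\begin{enumerate}[label=(\alph*)]
\item Every graph that excludes $K_h^{(1)}$ as an $\alpha$-shallow induced minor is $(\alpha,2)$-drill-flat with budget $h-2$ and overhead $N(m)=(3h^4\alpha^2m)^{1+\binom{\alpha+h-2}{h-2}}$.
\item The class of graphs that exclude $K_5^{(1)}$ as an induced minor is not $(2,1)$-drill-flat.
\end{enumerate}
\end{theorem}

\medskip
\noindent\textbf{What remains open.}
For $2\delta<\beta\leq3\delta$ our budget depends on $\alpha$, and we do not know whether $h-2$ holes suffice in this range. We also do not determine the threshold for $\beta/\delta$ when $h\in\{3,4\}$; it is at most $2$.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$.

\subsection{Length spaces and walks}

In a \emph{length space}, the distance between two points is the infimum of the lengths of paths joining them. The distance $\dist_{G-Z}$ is defined in the same way using only paths disjoint from $Z$. Balls are closed, and $\Ball(X,\beta)$ is the union of the balls of radius $\beta$ centered in $X$.

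A \emph{walk of duration $t\geq0$} is a $1$-Lipschitz map $P\colon[0,t]\to G$. We write $P[t_1,t_2]$ for a restriction, and we identify a walk with its image when taking unions or distances. A walk can be prolonged by waiting at its end. The image of a walk of duration $t$ contains a path of length at most $t$ between any two of its points. We use the following facts throughout.
\begin{enumerate}[label=(W\arabic*)]
\item\label{w:radius} A union of walks of duration at most $t$ with a common point is arc-connected, and has radius at most $t$ in its own path metric.
\item\label{w:exists} If $\dist_{G-Z}(a,b)<t$, then some walk of duration $t$ from $a$ to $b$ avoids $Z$.
\item\label{w:sample} If the durations of $P$ and $P'$ are multiples of $\tau>0$ and $\dist(P,P')<\Delta$, then there are integers $i,i'$ with $\dist(P(i\tau),P'(i'\tau))<\Delta+\tau$.
\end{enumerate}

A \emph{metric graph} is the length space obtained from an edge-weighted graph by viewing each edge as an interval. If a finite metric graph contains $H$ as a fat minor, then a subdivision of the underlying graph contains $H$ as a minor. To see this, pick a point in $\phi(v)\cap\phi(e)$ for each incident pair, join the picked points by paths inside each branch set, and subdivide at the picked points. Subdividing preserves the property of having treewidth at most $k$, for $k\geq1$. This justifies the remark preceding Theorem~\ref{thm:lower}.

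\subsection{Two greedy lemmas}

\begin{lemma}\label{lem:star}
Let $G$ be a length space, $Z\subseteq G$, and $t>\alpha$. Let $A\subseteq G$ be finite with $|A|\geq m\geq1$. If $A$ has no $(\alpha,Z)$-scattered subset of size $m$, then there are $x\in G-Z$ and $A'\subseteq A$ with $|A'|\geq|A|/m$ such that every $a\in A'$ is joined to $x$ by a walk of duration $t$ avoiding $Z$. The same holds in unweighted graphs, with paths of length at most $\alpha$ in place of walks.
\end{lemma}
\begin{proof}
Let $B$ be a maximal $(\alpha,Z)$-scattered subset of $A$. Then $|B|<m$ and $A\cap Z\subseteq B$. Assign each element of $B$ to itself, and each $a\in A-B$ to some $x\in B-Z$ with $\dist_{G-Z}(a,x)\leq\alpha$. Some $x\in B$ receives more than $|A|/m\geq1$ elements, and hence $x\notin Z$. Let $A'$ consist of these elements and apply \ref{w:exists}.
\end{proof}

Given a relation $\to$ on a set, call a subset \emph{independent} if $a'\to a$ fails for all distinct $a,a'$ in it.

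\begin{lemma}\label{lem:conflict}
Let $\to$ be a reflexive relation on a finite nonempty set $A$ with no independent set of size $n$. Then some $a'\in A$ satisfies $a'\to a$ for at least $|A|/(2n)$ elements $a$.
\end{lemma}
\begin{proof}
Suppose that all out-degrees are smaller than $d=|A|/(2n)$. By averaging, every nonempty subset has an element whose in-degree within that subset is smaller than $d$. Repeatedly pick such an element and delete its in-neighbors and out-neighbors, which include the element itself. Each pick deletes fewer than $2d$ elements, so we obtain an independent set of size more than $n$.
\end{proof}

\part{Drill-flatness in length spaces}

\section{Constructing a fat minor}\label{sec:construct}

We first describe the systems of walks from which fat minors will be assembled.

\begin{definition}
A \emph{$(\Delta,t)$-scaffold} with $p$ \emph{columns} and $n$ \emph{rows} consists of an $n$-element set $B\subseteq G$ of rows, \emph{hubs} $x_1,\dots,x_p\in G$, and two walks of duration at most $t$ for each $j\in[p]$ and $a\in B$. These are a \emph{leg} $L^j_a$ starting at $a$, and a \emph{tip} $Q^j_a$ leading from the end of $L^j_a$ to $x_j$. We require that:
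\begin{enumerate}[label=(S\arabic*)]
\item\label{s:col} $\dist(Q^j_a,Q^l_{a'})\geq\Delta$ whenever $j\neq l$, for all $a,a'$;
\item\label{s:row} $\dist(L^j_a,\,L^l_{a'}\cup Q^l_{a'})\geq\Delta$ whenever $a\neq a'$, for all $j,l$.
\end{enumerate}
\end{definition}

Nothing is assumed about two tips in the same column, or about a leg and another walk in the same row.

\begin{lemma}\label{lem:clique}
Let $h\geq3$. A $(\delta,t)$-scaffold with $h-1$ columns and $\binom{h-1}{2}+1$ rows yields a $t$-shallow $\delta$-fat model of $K_h$.
\end{lemma}
\begin{proof}
Let $V(K_h)=[h-1]\cup\{\infty\}$. Name the rows $c$ and $b_{jl}=b_{lj}$, for distinct $j,l\in[h-1]$. For such $j,l$ define
\begin{equation}\label{eq:model}
\begin{aligned}
\phi(j)&=\bigcup_{i\in[h-1]-\{j\}}Q^j_{b_{ji}},&\qquad\phi(j\infty)&=Q^j_c,\\
\phi(jl)&=L^j_{b_{jl}}\cup L^l_{b_{jl}},&\phi(\infty)&=\bigcup_{i\in[h-1]}L^i_c.
\end{aligned}
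\end{equation}
By \ref{w:radius}, these sets are arc-connected and have radius at most $t$. The sets $\phi(j)$ and $\phi(j\infty)$ share $x_j$. In each other incident pair, one set contains a leg and the other contains its tip.

Now take two unrelated objects. If both are built from tips, then they use different columns, because the only such objects in column $j$ are the incident objects $j$ and $j\infty$. So \ref{s:col} applies. If both are built from legs, then they use different rows, and \ref{s:row} applies. Finally, suppose that one is built from legs and the other from tips. The legs of row $b_{jl}$ belong to the edge $jl$, and the tips used in that row belong to its endpoints. The legs of row $c$ belong to $\infty$, and the tips of that row belong to edges at $\infty$. Hence the two objects share no row, and \ref{s:row} applies again.
\end{proof}

\begin{lemma}\label{lem:biclique}
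Let $n\geq2$ and $t\geq2\delta$. A $(4\delta,t)$-scaffold with $p$ columns and $n$ rows yields a $t$-shallow $\delta$-fat model of $K_{p,n}$.
\end{lemma}
\begin{proof}
The sides of the biclique are $[p]$ and $B$. Put $\phi(a)=\bigcup_jL^j_a$. The tip $Q^j_a$ starts in $\phi(a)$. It ends at $x_j$, which lies on a tip of another row and so is at distance at least $4\delta$ from $\phi(a)$. Let $u^j_a$ be the point of $Q^j_a$ at the last time when its distance from $\phi(a)$ equals $\delta$. Let $\phi(j)$ be the union, over all $a$, of the final parts of the tips $Q^j_a$ from that time on. Let $\phi(ja)$ be a path of length at most $3\delta/2$ from $u^j_a$ to $\phi(a)$.

Incident objects intersect, and all radii are at most $t$. Two vertex sets are at distance at least $\delta$ by \ref{s:col}, \ref{s:row}, and the choice of $u^j_a$. Every point of $\phi(ja)$ is within $3\delta/2$ of both $\phi(a)$ and $Q^j_a$. So for $a'\neq a$, condition \ref{s:row} puts $\phi(ja)$ at distance at least $4\delta-3\delta$ from $\phi(a')$ and from every $\phi(la')$. For $l\neq j$, condition \ref{s:col} does the same for $\phi(l)$ and every $\phi(la')$.
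\end{proof}

With more columns, a weaker separation is enough.

\begin{lemma}\label{lem:cross}
Let $h\geq3$, let $B$ be a set of $h(h-1)$ points, and let $x_j\in G$ for $j\in[\binom{h+1}{2}]$. Suppose that $P^j_a$ is a walk of duration at most $t$ from $a$ to $x_j$, for all $j$ and all $a\in B$, and that
\[
\dist(P^j_a,P^l_{a'})\geq\delta\qquad\text{whenever both } j\neq l\text{ and } a\neq a'.
\]
Then $K_h$ is a $t$-shallow $\delta$-fat minor of $G$.
\end{lemma}
\begin{proof}
Identify the indices $j$ with the objects of $K_h$, and the points of $B$ with the incident pairs of objects. Let $\phi(o)$ be the union of the walks $P^o_a$ over all pairs $a$ that contain $o$. These walks share $x_o$, so \ref{w:radius} applies. Incident objects share the point of $B$ that represents their pair. Unrelated objects use different indices and disjoint subsets of $B$.
\end{proof}

\section{Drill-flatness in the absence of a fat minor}\label{sec:flat}

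Theorem~\ref{thm:main} follows from a dichotomy that holds in every length space.

\begin{proposition}\label{prop:dichotomy}
Let $k\geq1$ and $n\geq2$ be integers, and let $\alpha\geq\beta>3\Delta>0$. Put
\[
\tau=\frac{\beta-3\Delta}{3},\qquad q=\lfloor\alpha/\tau\rfloor+1,\qquad K=6nk(k+1)q^2.
\]
Every length space $G$ either contains a $(\Delta,\alpha+\beta)$-scaffold with $k+1$ columns and $n$ rows, or is $(\alpha,\beta)$-drill-flat with budget $k$ and overhead $N(m)=(Km)^{1+\binom{q+k}{k}}$.
\end{proposition}

We keep this notation in Sections~\ref{sec:step} and~\ref{sec:iterate}, and put $\rho=\Delta+\tau$. Note that
\begin{equation}\label{eq:params}
\rho+\tau\leq\beta\leq\alpha<q\tau\leq\alpha+\beta.
\end{equation}

\subsection{Moving the hubs}\label{sec:step}

A \emph{configuration} on a finite set $A\subseteq G$ has $J$ columns, where $0\leq J\leq k$. Column $j$ has a \emph{level} $d_j\in[q]$, a hub $x_j\in G$, and a walk $P^j_a$ for each $a\in A$. We require that $d_1\leq\dots\leq d_J$ and that:
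\begin{enumerate}[label=(C\arabic*)]
\item\label{c:walk} $P^j_a$ has duration $d_j\tau$, starts at $a$, and ends at distance less than $\rho$ from $x_j$;
\item\label{c:avoid} $P^j_a$ avoids $\Ball(x_i,\beta)$ for every $i<j$.
\end{enumerate}
The \emph{signature} of the configuration is the sequence $(d_1,\dots,d_J,q+1,\dots,q+1)$ of length $k$. A configuration on $A$ restricts to every subset of $A$.

\begin{lemma}\label{lem:step}
Let $m\geq1$, and consider a configuration on a set $A$ with $|A|\geq Km^2$. Then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $A$ has an $(\alpha,\Ball(X,\beta))$-scattered subset of size $m$, for some $X$ with $|X|\leq k$.
\item Some subset of $A$ of size at least $|A|/(Km)$ has a configuration with a lexicographically smaller signature.
\item $G$ contains a $(\Delta,\alpha+\beta)$-scaffold with $k+1$ columns and $n$ rows.
\end{enumerate}
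\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:star} with $Z=\Ball(\{x_1,\dots,x_J\},\beta)$ and $t=q\tau$. Unless (i) holds, we get a point $x_{J+1}$, a set $A_1\subseteq A$ with $|A_1|\geq|A|/m$, and for each $a\in A_1$ a walk $R_a$ of duration $q\tau$ from $a$ to $x_{J+1}$ that avoids $Z$. If $J<k$, we append these walks as a new column of level $q$, which gives (ii). So assume that $J=k$.

\smallskip
\emph{Legs and tips.} For $a\in A_1$ and $j\in[k]$, let $L^j_a=P^j_a[0,(d_j-1)\tau]$. Let $Q^j_a$ be the remaining part of $P^j_a$, followed by a walk of duration $\rho$ to $x_j$. In column $k+1$, let $L^{k+1}_a$ be the single point $a$, and let $Q^{k+1}_a=R_a$. By \eqref{eq:params}, all these walks have duration at most $\alpha+\beta$.

Condition \ref{s:col} always holds. Indeed, let $i<j\leq k+1$. Then $Q^i_a\subseteq\Ball(x_i,\rho+\tau)$. On the other hand, every point of $Q^j_{a'}$ is within $\rho$ of a point outside $\Ball(x_i,\beta)$, by \ref{c:avoid} or by the choice of $R_{a'}$. Therefore
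\[
\dist(Q^i_a,Q^j_{a'})\geq\beta-2\rho-\tau=\beta-2\Delta-3\tau=\Delta.
\]

\emph{Conflicts.} Let $W^j_a$ be the concatenation of $L^j_a$ and $Q^j_a$. Its duration is at most $q\tau+\rho\leq2q\tau$, and we prolong it to exactly $2q\tau$. For $a,a'\in A_1$, write $a'\to a$ if
\[
\dist(W^j_{a'},L^l_a)<\Delta\qquad\text{for some } j\in[k+1]\text{ and } l\in[k].
\]
This relation is reflexive. An independent set satisfies \ref{s:row}; the legs in column $k+1$ need no attention, because $L^{k+1}_a\subseteq L^1_a$. So an independent set of size $n$ gives (iii).

Otherwise, Lemma~\ref{lem:conflict} provides $a'$ such that $a'\to a$ for at least $|A_1|/(2n)$ elements $a$. By \ref{w:sample}, for each of them there are a point $y=W^j_{a'}(i'\tau)$, a column $l\in[k]$, and an integer $0\leq i<d_l$ with
\begin{equation}\label{eq:heavy}
\dist(y,P^l_a(i\tau))<\rho.
\end{equation}
There are at most $(k+1)(2q+1)\leq3(k+1)q$ choices of $y$, and at most $kq$ choices of $(l,i)$. Hence one triple $(y,l,i)$ satisfies \eqref{eq:heavy} for all $a$ in a set $A_2\subseteq A_1$ with
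\[
|A_2|\geq|A_1|/K\geq|A|/(Km)\geq m.
\]

\emph{The new hub.} If $i=0$, then $A_2\subseteq\Ball(y,\beta)$, and (i) holds with $X=\{y\}$. Suppose that $i\geq1$, and let $J'$ be the number of columns of level at most $i$. Since $d_l>i$ and the levels are sorted, we have $J'<l$. Restrict the configuration to $A_2$, keep the columns $1,\dots,J'$, and discard the others. Then append a column with level $i$, hub $y$, and walks $P^l_a[0,i\tau]$.

The levels remain sorted, and \eqref{eq:heavy} gives \ref{c:walk}. Condition \ref{c:avoid} is inherited from the old column $l$, because $J'<l$. The first $J'$ entries of the signature are unchanged, and the next entry drops from $d_{J'+1}$ to $i<d_{J'+1}$. Thus (ii) holds.
\end{proof}

\subsection{Iteration}\label{sec:iterate}

\begin{proof}[Proof of Proposition~\ref{prop:dichotomy}]
Suppose that there is no such scaffold. Signatures are nondecreasing sequences of length $k$ over $[q+1]$, so there are $D=\binom{q+k}{k}$ of them. Let $m\geq1$ and $|A|\geq(Km)^{D+1}$; we may assume that $A$ is finite. Start from the configuration with no columns and apply Lemma~\ref{lem:step} repeatedly. Outcome (ii) occurs at most $D-1$ times, so the current set always has at least $(Km)^2$ elements and the lemma remains applicable. The process therefore ends with outcome (i).
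\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:dichotomy} with $\Delta=\delta$, $k=h-2$, and $n=\binom{h-1}{2}+1$. Lemma~\ref{lem:clique} rules out the scaffold. Since $2n\leq h^2$ and $k(k+1)\leq h^2$, we have $K\leq3h^4q^2$.
\end{proof}

\begin{theorem}\label{thm:biclique}
Let $n\geq p\geq2$ and $\alpha\geq\beta\geq16\delta$, and put $q=\lfloor13\alpha/\beta\rfloor$. Every length space that excludes $K_{p,n}$ as an $(\alpha+\beta)$-shallow $\delta$-fat minor is $(\alpha,\beta)$-drill-flat with budget $p-1$ and overhead $N(m)=(6np^2q^2m)^{1+\binom{q+p-1}{p-1}}$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:dichotomy} with $\Delta=4\delta\leq\beta/4$ and $k=p-1$. Its parameter $q$ is then at most $13\alpha/\beta$, and Lemma~\ref{lem:biclique} rules out the scaffold.
\end{proof}

Theorem~\ref{thm:lower} with $k=p-1$ shows that this budget and the order of this degree are optimal as well.

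\subsection{Drill radius just above \texorpdfstring{$2\delta$}{2 delta}}\label{sec:two}

The argument above needs $\beta>3\delta$ because the short connection to a new hub may enter an earlier hole. We now avoid such connections altogether. When many walks pass near a common point, we drill at that point and leave the walks as they are.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Put $\tau=(\beta-2\delta)/2$. Then $\delta+\tau=\beta/2$ and $\alpha<q\tau\leq\alpha+\beta$. Let
\[
k=\tbinom{h+1}{2},\qquad n=h(h-1),\qquad K=2nk^2(q+1)^2.
\]
We prove drill-flatness with budget $k(q+1)$ and overhead $N(m)=(Km)^{(q+3)^k}$. As $q\geq3$, these satisfy the stated bounds.

A \emph{pinned configuration} on a finite set $A$ has $J$ columns, where $0\leq J\leq k$. Column $j$ has a hub $x_j$, a walk $P^j_a$ of duration $q\tau$ from $a$ to $x_j$ for each $a\in A$, a set $I_j\subseteq\{0,\dots,q\}$, and a \emph{pin} $y_{j,i}\in G$ for each $i\in I_j$. We require that:
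\begin{enumerate}[label=(P\arabic*)]
\item\label{p:near} $\dist(y_{j,i},P^j_a(i\tau))<\beta/2$ for all $j$, all $i\in I_j$, and all $a\in A$;
\item\label{p:avoid} $P^l_a$ avoids $\Ball(y_{j,i},\beta)$ whenever $j<l$ and $i\in I_j$.
\end{enumerate}
The signature is now $(|I_1|,\dots,|I_J|,-1,\dots,-1)$, of length $k$. There are at most $(q+3)^k$ signatures. We show that if $|A|\geq Km$, then either we find the required scattered set, or we can increase the signature lexicographically while keeping at least $|A|/(Km)$ points. Starting with no columns, this proves the theorem.

Suppose first that $J<k$. Let $X$ be the set of all pins, so $|X|\leq k(q+1)$. Apply Lemma~\ref{lem:star} with $Z=\Ball(X,\beta)$ and $t=q\tau$. Either we are done, or we obtain a new column, with $I_{J+1}=\emptyset$, on at least $|A|/m$ points.

Suppose now that $J=k$. Write $a'\to a$ if $\dist(P^l_{a'},P^j_a)<\delta$ for some $j<l$. This relation is reflexive. An independent set of size $n$ would give the excluded minor by Lemma~\ref{lem:cross}. So, by Lemma~\ref{lem:conflict}, some $a'$ has at least $|A|/(2n)$ out-neighbors. By \ref{w:sample} and the pigeonhole principle, there are columns $j<l$, an integer $i\in\{0,\dots,q\}$, a point $y=P^l_{a'}(i'\tau)$, and a set $A'\subseteq A$ with $|A'|\geq|A|/K$ such that
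\[
\dist(y,P^j_a(i\tau))<\delta+\tau=\beta/2\qquad\text{for all } a\in A'.
\]
We have $i\notin I_j$. Otherwise \ref{p:near} would give $\dist(y,y_{j,i})<\beta$, which contradicts \ref{p:avoid} because $y$ lies on $P^l_{a'}$. Restrict to $A'$, discard the columns after $j$, add $i$ to $I_j$, and set $y_{j,i}=y$. Both conditions still hold. The first $j-1$ entries of the signature are unchanged, and the next one increases.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The drill radius}\label{sec:chords}

Place $n\geq2$ points $a_1,\dots,a_n$ in this order on a circle in the plane. Let $\mathcal S_n$ be the family that consists of the singletons $\{a_i\}$ and the closed chords $a_ia_j$. Two distinct members of $\mathcal S_n$ share at most one point.

\begin{lemma}\label{lem:chords}
Mark at most $u$ members of $\mathcal S_n$. Among any $4u+2$ of the points $a_1,\dots,a_n$ there are two whose chord is disjoint from all marked members.
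\end{lemma}
\begin{proof}
The marked members contain at most $2u$ of the points. The indices of the other points form at most $2u+1$ intervals of $[n]$. At least $2u+2$ of the given points have indices in these intervals, so two of them, say $a_i$ and $a_j$ with $i<j$, use the same interval. No marked member contains any of $a_i,a_{i+1},\dots,a_j$, so none meets the chord $a_ia_j$.
\end{proof}

We also need van Kampen's theorem~\cite{vK}: under every continuous map from $K_5$ to the plane, some two edges without a common endpoint have intersecting images. It has the following consequence, which is the standard obstruction for string graphs~\cite{Sinden}.

\begin{lemma}\label{lem:planar}
One cannot assign path-connected sets $\psi(o)\subseteq\R^2$ to the objects of $K_5$ so that incident objects get intersecting sets and unrelated objects get disjoint sets.
\end{lemma}
\begin{proof}
Otherwise, map each vertex $v$ to a point of $\psi(v)$ and each edge $uv$ to a curve in $\psi(u)\cup\psi(uv)\cup\psi(v)$. Edges without a common endpoint get disjoint images.
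\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(b)]
A $\delta$-fat model is also $(\beta/2)$-fat, so we may assume that $\beta=2\delta<\alpha$. Take $\mathcal S_n$ on a circle of diameter $\alpha-2\delta$. Let $\gamma>0$ be the least Euclidean distance between two disjoint members, and choose $\lambda\in(0,\delta)$ with $2\lambda+\gamma>2\delta$.

Start with disjoint copies of the members of $\mathcal S_n$, with their Euclidean lengths. For every two intersecting members, join the two copies of their common point by a new edge of length $\lambda$, called a \emph{rung}. This gives a finite metric graph $G$. Let $\pi\colon G\to\R^2$ be the continuous map that returns each copy to its place and collapses each rung to a point. Call a point of $G$ \emph{solid} if it lies on a copy of a member. Two solid points with the same image under $\pi$ are at distance at most $\lambda$.

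Suppose that $\phi$ is a $\delta$-fat model of $K_5$ in $G$. Every object is incident with two unrelated objects, so every branch set has diameter at least $\delta>\lambda$. Hence a branch set that meets a rung contains an end of that rung. It follows that every point of $\pi(\phi(o))$ is the image of a solid point of $\phi(o)$. As $\lambda<\delta$, unrelated objects have disjoint images under $\pi\circ\phi$. This contradicts Lemma~\ref{lem:planar}.

Next, consider a path in $G$ between the copies of two disjoint members. It traverses at least two rungs, since no rung joins these members. Its image under $\pi$ has length at least $\gamma$, and rungs contribute nothing to that length. So the two copies are at distance at least $2\lambda+\gamma>\beta$.

Let $A$ consist of the copies of the singletons, and let $X\subseteq G$ with $|X|\leq s$. For each $x\in X$, mark the member that contains $x$, or else the two members joined by the rung that contains $x$. By Lemma~\ref{lem:chords}, every $B\subseteq A$ of size $8s+2$ contains two points $a_i,a_j$ whose chord is disjoint from all marked members. Let $P$ be the path from $a_i$ to $a_j$ that uses a rung, this chord, and another rung. Its length is less than $\alpha$. Every path from $X$ to $P$ contains a subpath from a marked member to the copy of $\{a_i\}$, $\{a_j\}$, or $a_ia_j$. Hence $P$ avoids $\Ball(X,\beta)$, and $B$ is not $(\alpha,\Ball(X,\beta))$-scattered. Since $n$ is arbitrary, no overhead works with budget $s$.
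\end{proof}

\subsection{The budget and the overhead}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use metric graphs whose edges are all longer than $\beta$. Given $X$, choose for each $x\in X$ an edge containing it, and let $Z$ be the set of endpoints of the chosen edges. Then $|Z|\leq2|X|$, and every path of the underlying graph that avoids $Z$ also avoids $\Ball(X,\beta)$.

\smallskip
\emph{The budget.} Take $K_{k,n}$ with edges of length $\alpha/2$, and let $A$ be the side of size $n$. The treewidth is at most $k$. If $|X|\leq k-1$, then $Z$ has at most $k-1$ vertices on each side. So among any $k+1$ points of $A$, two are joined by a path of length $\alpha$ that avoids $Z$. As $n$ is arbitrary, $s\geq k$.

\smallskip
\emph{The overhead.} Define ordered rooted trees $F(r,k)$ as follows. The tree $F(0,k)$ is a single vertex. For $r\geq1$, the root of $F(r,k)$ has $k$ children, and the $c$-th child is the root of a copy of $F(r-1,k-c+1)$. By induction, $F(r,k)$ has depth $r$ and $\binom{r+k}{k}$ vertices. Number its vertices in post-order, and let $p(i)>i$ be the parent of a non-root vertex $i$. Then
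\begin{equation}\label{eq:pending}
\text{for every vertex } j,\text{ at most } k\text{ vertices } i\text{ satisfy } i<j\leq p(i).
\end{equation}
Indeed, if $j$ is the root, these vertices are its children. If $j$ lies in the $c$-th subtree, they are the roots of the $c-1$ earlier subtrees and, by induction, at most $k-c+1$ vertices of the $c$-th subtree.

Take $F(q',k)$, with vertex set $[D]$ for $D=\binom{q'+k}{k}$. Let $T$ be the complete $b$-ary tree with levels $1,\dots,D$, where the root has level $1$. Define a graph $G$ on $V(T)$ by joining each vertex of level $i<D$ to all its descendants of level $p(i)$. Give every edge length $\alpha/(2q')>\beta$. For a vertex $v$ of level $j$, let its bag consist of $v$ and its ancestors of the levels $i$ with $i<j\leq p(i)$. These bags form a tree decomposition of $G$ indexed by $T$, and its width is at most $k$ by \eqref{eq:pending}.

Let $u$ be a leaf of $T$ and $w$ its ancestor of level $i$. The levels $i,p(i),p(p(i)),\dots,D$ define a $w$-$u$-path in $G$ with at most $q'$ edges, all of whose vertices lie on the $w$-$u$-path of $T$. By passing through the lowest common ancestor, we see that any two leaves are joined in $G$ by a path of length at most $\alpha$ that uses only vertices of the path between them in $T$.

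Let $A$ be the set of the $b^{D-1}$ leaves, and let $|X|\leq s$. The forest $T-Z$ has at most $2sb+1$ components. So among any $2s(b+1)+2$ leaves, two lie in one component of $T-Z$. They are joined by a path of length at most $\alpha$ that avoids $\Ball(X,\beta)$. Therefore $N(2s(b+1)+2)>|A|$.
\end{proof}

\section{Approximation of \textsc{Norm $k$-Clustering}}\label{sec:clustering}

\subsection{Scatters}

The passage from flatness to scatters is due to Fabia\'nski et al.~\cite{FPST}, and its metric form to~\cite{BP,FF}. We need an additive variant, so we include the proof.

\begin{lemma}\label{lem:ladder}
Let $G$ be a length space that is $(\alpha,\beta)$-drill-flat with overhead $N$ and budget $s$, and let $0\leq r_0<\alpha/2$. Suppose that points $a_1,\dots,a_\ell,b_1,\dots,b_\ell$ satisfy $\dist(a_i,b_j)\leq r_0$ for $i<j$, and $\dist(a_i,b_i)>r_0+4\beta$ for all $i$. Then $\ell<N(m)$ for $m=2(\lfloor r_0/\beta\rfloor+4)^s+1$.
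\end{lemma}
\begin{proof}
The points $b_i$ are distinct. If $\ell\geq N(m)$, then $m$ of them form an $(\alpha,\Ball(X,\beta))$-scattered set with $|X|\leq s$. Label each such point $b$ by the vector whose entry at $x\in X$ is the minimum of $\lfloor\dist(b,x)/\beta\rfloor$ and $\lfloor r_0/\beta\rfloor+3$. Three points $b_i,b_j,b_{j'}$ with $i<j<j'$ get the same label.

Let $\eta=\min(\beta,\alpha/2-r_0)$, and take walks of duration $r_0+\eta$ from $a_i$ to $b_j$ and to $b_{j'}$. Together they join $b_j$ to $b_{j'}$ within length $\alpha$, so one of them meets $\Ball(x,\beta)$ for some $x\in X$. Say it is the walk to $b_j$; the other case is the same. Then
\[
\dist(a_i,x)+\dist(x,b_j)\leq r_0+3\beta\qquad\text{and}\qquad\dist(x,b_j)\leq r_0+2\beta.
\]
By the second inequality, the entry of $b_j$ at $x$ is not truncated. Equality of labels thus gives $\dist(x,b_i)<\dist(x,b_j)+\beta$. Hence $\dist(a_i,b_i)<r_0+4\beta$, a contradiction.
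\end{proof}

\begin{lemma}\label{lem:gap}
Let $G,h,\eps,r$ satisfy the hypotheses of the first part of Theorem~\ref{thm:scatter}, and let $0\leq r_0\leq r$. Sequences with $\dist(a_i,b_j)\leq r_0$ for $i<j$ and $\dist(a_i,b_i)>r_0+\eps r$ for all $i$ have length at most $\ell(h,\eps)$, where $\ell(h,\eps)$ obeys the bound stated there.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\alpha=3r$ and $\beta=\eps r/4\geq4\delta$. Here $\alpha+\beta\leq4r$ and $q\leq12\alpha/\beta+1\leq145/\eps$. Now use Lemma~\ref{lem:ladder}, where $m\leq2(8/\eps)^{h-2}+1$, and note that $\log(3h^4q^2m)=\Oh(h\log(2/\eps))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scatter}]
The upper bound is Lemma~\ref{lem:gap} with $r_0=r$. For the second part, let $n\geq3$ and take the graph with vertices $u_1,\dots,u_n,v_1,\dots,v_n$ and edges $u_iv_j$ of length $\delta/5$ for all $i\neq j$. This \emph{core} has diameter at most $4\delta/5$. Attach to each $u_i$ and each $v_i$ a pendant edge of length $(r-\delta/5)/2$, ending at $a_i$ and $b_i$ respectively. Then $\dist(a_i,b_j)=r$ for $i\neq j$, while $\dist(a_i,b_i)=r+2\delta/5>(1+\eps)r$. A $\delta$-fat model of $K_3$ would give a cycle containing two points at distance at least $\delta$. This is impossible, since every cycle lies in the core.
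\end{proof}

\subsection{Approximation in fat-minor-free metrics}

We use the algorithm of Abbasi et al.\ in the following single-accuracy form; compare \cite[Section~5]{FF}.

\begin{theorem}[\cite{Abbasi}]\label{thm:abbasi}
There are a universal constant $\kappa\in(0,1)$ and a randomized algorithm with the following property. Let $\eps\in(0,1)$, and consider an instance of \textsc{Norm $k$-Clustering} whose metric has no $(\kappa\eps,r)$-scatter of order larger than $\ell$, for any $r>0$. Then the algorithm finds a $(1+\eps)$-approximate solution with high probability, in time $\Oh_{k,\eps,\ell}((|F|+|C|)^{\Oh(1)})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
We may assume that $h\geq3$. Put $\eps'=\kappa\eps$ and $\lambda=16\delta/\eps'$. Treat all facilities and clients as distinct elements, and set $\dist'(x,y)=\dist(x,y)+\lambda$ for distinct elements $x,y$. This is a metric.

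Consider an $(\eps',r)$-scatter of order at least $3$ for $\dist'$. Since $b_2\neq b_3$, one of these elements differs from $a_1$, and so $r\geq\lambda$. In the original metric we have $\dist(a_i,b_j)\leq r-\lambda$ for $i<j$, and $\dist(a_i,b_i)>(r-\lambda)+\eps'r$. By Lemma~\ref{lem:gap} with $r_0=r-\lambda$, the order is at most $\ell(h,\eps')$.

Run the algorithm of Theorem~\ref{thm:abbasi} on $\dist'$, and let $S$ be its output. Let $z=(\dist(c,S))_{c\in C}$, and let $z^*$ be the corresponding vector for an optimal solution of the original instance. Then
\[
\|z\|\leq\|z+\lambda\one\|\leq(1+\eps)\|z^*+\lambda\one\|\leq(1+\eps)\OPT+(1+\eps)\lambda\|\one\|,
\]
which is the first claim. For the norms $\ell_1$ and $\ell_\infty$ we have $\|z+\lambda\one\|=\|z\|+\lambda\|\one\|$. In that case $\|z\|\leq(1+\eps)\OPT+\eps\lambda\|\one\|$, and $\eps\lambda=16\delta/\kappa$.
\end{proof}

\part{Drill-flatness in hereditary graph classes}

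In this part, graphs are unweighted and balls are sets of vertices. Two vertex sets \emph{touch} if their distance is at most $1$. An \emph{induced model} of $H$ assigns pairwise disjoint connected vertex sets to the vertices of $H$, so that two sets touch exactly when the corresponding vertices are adjacent. It is \emph{$\alpha$-shallow} if each set induces a subgraph of radius at most $\alpha$. We identify the vertices of $K_h^{(1)}$ with the objects of $K_h$.

\section{Drill radius two suffices}\label{sec:induced}

\begin{lemma}\label{lem:touch}
Suppose that the objects $o$ of $K_h$ are assigned sets $\phi(o)\subseteq V(G)$, each inducing a connected subgraph of radius at most $\alpha$. If the sets of incident objects touch and the sets of unrelated objects do not, then $K_h^{(1)}$ is an $\alpha$-shallow induced minor of $G$.
\end{lemma}
\begin{proof}
For each edge $uv$, take a shortest $\phi(u)$-$\phi(v)$-path in $G[\phi(u)\cup\phi(uv)\cup\phi(v)]$, and replace $\phi(uv)$ by its interior. The interior is nonempty, has at most $2\alpha+1$ vertices, and lies in $\phi(uv)-(\phi(u)\cup\phi(v))$. The resulting sets form the required model.
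\end{proof}

The proof below follows Lemma~\ref{lem:step}. The new point is that a hub can be chosen outside all earlier holes. Its connections to the walks are single edges, so they avoid those holes too.

\begin{proof}[Proof of Theorem~\ref{thm:induced}(a)]
Put $k=h-2$, $n=\binom{h-1}{2}+1$, and $K=6nk(k+1)\alpha^2\leq3h^4\alpha^2$. A configuration on $A$ now has $J\leq k$ columns, with levels $d_1\leq\dots\leq d_J$ in $[\alpha]$ and hubs $x_j\in V(G)$. For each column $j$ and each $a\in A$ it has a sequence
\[
a=p^j_a(0),\quad p^j_a(1),\quad\dots,\quad p^j_a(d_j),\quad x_j
\]
in which consecutive vertices are equal or adjacent. We require that the set $W^j_a$ of all these vertices, including $x_j$, avoid $\Ball(x_i,2)$ for every $i<j$. The signature is $(d_1,\dots,d_J,\alpha+1,\dots,\alpha+1)$, of length $k$.

We show that if $|A|\geq Km^2$, then either we find the required scattered set, or we obtain a lexicographically smaller signature on at least $|A|/(Km)$ points. There are $\binom{\alpha+k}{k}$ signatures, so the iteration of Section~\ref{sec:iterate} then completes the proof.

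Apply Lemma~\ref{lem:star} with $Z=\Ball(\{x_1,\dots,x_J\},2)$. Unless we are done, we get a vertex $x_{J+1}$, a set $A_1\subseteq A$ with $|A_1|\geq|A|/m$, and for each $a\in A_1$ a path $R_a$ in $G-Z$ of length at most $\alpha$ from $a$ to $x_{J+1}$. If $J<k$, these paths give a new column of level $\alpha$, after repeating their last vertex as needed. So assume that $J=k$. For $a\in A_1$ and $j\in[k]$, put
\[
L^j_a=\{p^j_a(i):0\leq i<d_j\}\qquad\text{and}\qquad Q^j_a=\{p^j_a(d_j),x_j\}.
\]
Put also $L^{k+1}_a=\{a\}$ and $Q^{k+1}_a=W^{k+1}_a=V(R_a)$. Since $Q^i_a\subseteq\Ball(x_i,1)$ for $i\in[k]$, we have
\begin{equation}\label{eq:apart}
\dist(Q^i_a,W^j_{a'})\geq2\qquad\text{for all } i<j\leq k+1\text{ and all } a,a'\in A_1.
\end{equation}
Write $a'\to a$ if $W^j_{a'}$ touches $L^l_a$ for some $l\in[k]$ and some $j\geq l$. This relation is reflexive.

Suppose that there is an independent set of size $n$. We claim that for distinct $a,a'$ in it, no $L^l_a$ touches any $W^j_{a'}$. As $L^{k+1}_a\subseteq L^1_a$, we may assume that $l\leq k$. For $j\geq l$ the claim holds because $a'\not\to a$. For $j<l$, the set $L^l_a\subseteq W^l_a$ does not touch $Q^j_{a'}$ by \eqref{eq:apart}, and it does not touch $L^j_{a'}$ because $a\not\to a'$. This proves the claim. Together with \eqref{eq:apart}, it gives \ref{s:col} and \ref{s:row} with $\Delta=2$.

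Now define branch sets by \eqref{eq:model}. They induce connected subgraphs of radius at most $\alpha$. Each leg touches its tip, so incident objects touch. The last paragraph of the proof of Lemma~\ref{lem:clique} shows that unrelated objects do not touch. Lemma~\ref{lem:touch} then gives the excluded induced minor, a contradiction.

Hence Lemma~\ref{lem:conflict} provides $a'$ with at least $|A_1|/(2n)$ out-neighbors. Each set $W^j_{a'}$ has at most $\alpha+2\leq3\alpha$ vertices. By the pigeonhole principle, there are columns $l\leq k$ and $j\geq l$, a vertex $y\in W^j_{a'}$, an integer $0\leq i<d_l$, and a set $A_2\subseteq A_1$ with $|A_2|\geq|A_1|/K\geq m$ such that
\[
\dist(y,p^l_a(i))\leq1\qquad\text{for all } a\in A_2.
\]
If $i=0$, then $A_2\subseteq\Ball(y,1)$, and we are done with $X=\{y\}$. Otherwise, restrict to $A_2$ and keep only the $J'<l$ columns of level at most $i$. Append a column with level $i$, hub $y$, and sequences $p^l_a(0),\dots,p^l_a(i),y$. Since $J'<l\leq j$, both $W^l_a$ and $y\in W^j_{a'}$ avoid the holes around $x_1,\dots,x_{J'}$. So this is a configuration, and its signature is smaller.
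\end{proof}

\section{Drill radius one does not suffice}

\begin{proof}[Proof of Theorem~\ref{thm:induced}(b)]
Let $G$ be the intersection graph of the family $\mathcal S_n$ from Section~\ref{sec:chords}. Suppose that $G$ has an induced model of $K_5^{(1)}$. Replacing each branch set by the union of its members gives subsets of the plane that contradict Lemma~\ref{lem:planar}. So $G$ has no such model.

Let $A$ be the set of singletons, and let $X\subseteq V(G)$ with $|X|\leq s$. Mark the members of $X$. By Lemma~\ref{lem:chords}, any $4s+2$ elements of $A$ include two, $\{a_i\}$ and $\{a_j\}$, whose chord is disjoint from all members of $X$. The vertices $\{a_i\}$, $a_ia_j$, $\{a_j\}$ then form a path of length $2$ outside $\Ball(X,1)$. Since $n$ is arbitrary, no overhead works with budget $s$.
\end{proof}

\end{document}
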